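\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Min{\mathsf{Min}}
\newcommand\Max{\mathsf{Max}}
\newcommand\Val{\mathsf{Val}}
\newcommand\Cut{\mathsf{Cut}}
\newcommand\Sig{\mathsf{Sig}}
\newcommand\gap{\mathrm{gap}}
\newcommand\M{\mathsf{M}}
\newcommand\X{\mathsf{X}}
\newcommand\eps{\varepsilon}

\title{Tight Bounds on the Number of Cutpoints\\ in Simple Priced Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple priced timed games are two-player zero-sum games with a single clock that is never reset. Their value functions are piecewise affine, and the number of cutpoints of these functions governs the cost of solving them. We determine this number. For games with $n$ locations, $k$ distinct rates, and integer discrete prices of absolute value at most $W$, the worst case is $W\cdot\Theta(n/k)^{\lfloor k/2\rfloor}$, until it saturates at $2^{\Theta(n)}$. For fixed $k$, this is $\Theta(Wn^{\lfloor k/2\rfloor})$, and the games can be solved in pseudo-polynomial time. The published bound $O(W^4n^9)$ is thus improved when there are few rates, and refuted in general. We further show that the value problem is EXPTIME-complete even when all weights are non-negative and written in unary, and that with $k$ rates it requires time $n^{\Omega(k)}$. In particular, no pseudo-polynomial algorithm solves all simple priced timed games.
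\end{abstract}

\section{Introduction}

A controller for a real-time system must often reach a goal at a low cost, whatever its environment does. Priced timed games model this situation. Two players, $\Min$ and $\Max$, move a token in a timed automaton. Each transition has a price, and each location has a \emph{rate}, which is charged per unit of time spent there. Player $\Min$ wants to reach a target cheaply, and $\Max$ wants the opposite.

The classical algorithms for one-clock games reduce them to \emph{simple} priced timed games (SPTGs), in which the clock runs from $0$ to $1$ with no other guard and no reset. The value of a location of an SPTG is a piecewise affine function of the clock, and solving the game means listing the pieces. We ask how many \emph{cutpoints}, that is, changes of slope, such a function can have.

A small example shows the mechanism behind our answer. Write $t$ for the time that remains before the clock reaches $1$. In a location $\ell_2$, player $\Max$ must choose at once between two targets, of costs $-1$ and $4t-2$. The value of $\ell_2$ is $\max(-1,4t-2)$, which changes sign at $t=1/2$. Now add a location $\ell_1$ of $\Min$, with rate $3$ and a single, free transition to $\ell_2$. There, $\Min$ should wait until at most $1/4$ time unit remains. The value of $\ell_1$ is thus $\max(-1,3t-7/4)$, which changes sign at $t=7/12$. The change of sign has been \emph{delayed}, by an amount proportional to the depth of the floor $-1$, and the slope has only dropped from $4$ to $3$. The same device delays all the sign changes of an oscillating function at once. By superposing delayed copies, one multiplies the number of oscillations without using any large price, and this can be repeated as long as unused rates remain.

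\subsection*{Related work.}
Priced timed games were studied in~\cite{ABM04,BCFL04}. Their value problem is undecidable with two clocks~\cite{GOV25}. With one clock and non-negative weights, it is decidable~\cite{BLMR06} in exponential time~\cite{Rut11,HIM13}. In particular, Hansen, Ibsen-Jensen and Miltersen~\cite{HIM13} solve SPTGs with non-negative weights by a sweep over the clock values, and bound the number of cutpoints by $12^n$. Fearnley, Ibsen-Jensen and Savani~\cite{FIS20} prove PSPACE-hardness, and exhibit SPTGs with two rates and exponentially many cutpoints. Once scaled to integers, their transition weights are exponentially large, so their examples give a lower bound of order $W$.

Negative weights are handled in~\cite{BGK14} for games with two rates among $\{-d,0,d\}$, and in~\cite{BGH15} for all SPTGs. In the journal version~\cite{BGH22} of the latter work, Brihaye, Geeraerts, Haddad, Lefaucheux and Monmege state that value functions have $O(W^4n^9)$ cutpoints (Theorem~5.13 there). Their main result (Theorem~3.4) is that SPTGs can be solved in pseudo-polynomial time. Monmege, Parreaux and Reynier~\cite{MPR25} have since proved decidability for all one-clock games with arbitrary weights.

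\subsection*{Contributions.}
Our main result is a tight bound on the number of cutpoints, for arbitrary weights. It involves a parameter that is absent from the earlier bounds, the number $k$ of distinct rates. The worst case is
\[W\cdot\Theta(n/k)^{\lfloor k/2\rfloor}\]
as long as $k$ and $\log W$ are at most a small constant times $n$, and it is $2^{\Theta(n)}$ beyond. The dependence on $W$ is therefore linear rather than quartic, and for each fixed $k$ the bound is exact up to a constant factor. We compute values and optimal strategies in time polynomial in the size of the game, in $W$ and in $(2n/k)^k$.

The lower bound uses small rates only, so the pseudo-polynomial bounds of~\cite{BGH22} do not hold for unbounded $k$. Remark~\ref{rem:gap} locates the gap in their proof. One could still hope to compare a single value with a threshold in pseudo-polynomial time. Our second result excludes this unconditionally: the problem is EXPTIME-complete with unary weights, and the exponent of any algorithm must grow linearly with $k$.

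\section{Simple priced timed games}\label{sec:defs}

We first recall the model and the few known facts that we use. We then state our results.

\subsection{Notations and definitions}
We use the model of~\cite{BGH22}.

\begin{defi}
An \emph{SPTG} consists of a finite set of locations $L=L_\Min\uplus L_\Max\uplus L_f$, a set $L_u\subseteq L\setminus L_f$ of \emph{urgent} locations, a set of transitions $\Delta\subseteq(L\setminus L_f)\times L$, weights $\pi\colon(L\setminus L_f)\cup\Delta\to\Z$, and, for each \emph{final} location $\ell\in L_f$, an affine function $\varphi_\ell$ with rational coefficients.
\end{defi}

In a configuration $(\ell,\nu)$ with $\ell\notin L_f$ and $\nu\in[0,1]$, the owner of $\ell$ picks a transition $(\ell,\ell')$ and a delay $d\in[0,1-\nu]$, with $d=0$ if $\ell$ is urgent. This move costs $d\,\pi(\ell)+\pi(\ell,\ell')$ and leads to $(\ell',\nu+d)$. The price of a play that ends in $(\ell,\nu)$ with $\ell\in L_f$ is the sum of its costs plus $\varphi_\ell(\nu)$. Any other maximal play has price $+\infty$. These games are determined~\cite[Theorem~2.2]{BGH22}, and $\Val(\ell,\nu)$ denotes the value. The \emph{value problem} asks whether $\Val(\ell,0)$ is at most a given threshold.

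We always work with the \emph{remaining time} $t=1-\nu$, and let $v_\ell(t)=\Val(\ell,1-t)$. The words ``before'' and ``after'' refer to the order on $t$. A location is \emph{timed} if it is not urgent; final locations are timed. The \emph{rate} $r_\ell$ of a timed location is $\pi(\ell)$ if $\ell\notin L_f$, and is the slope of $t\mapsto\varphi_\ell(1-t)$ otherwise.

The \emph{discrete prices} are the transition weights and the numbers $\varphi_\ell(1)$. The game is \emph{integral} if they are all integers, which is the case in the usual model without final costs. We denote by $n$ the number of locations, by $k$ the number of distinct rates, and by $W\geq1$ an integer that bounds the absolute values of the discrete prices. The magnitude of the rates is not restricted. Finally, $\Cut(n,k,W)$ is the largest number of cutpoints of a function $v_\ell$ in an integral SPTG whose parameters are at most $n$, $k$ and $W$.

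\subsection{Properties of the value}
For a function $f$ and a number $r$, let
\[(\M_rf)(t)=\inf_{0\leq s\leq t}\big(f(s)+r(t-s)\big),\qquad
(\X_rf)(t)=\sup_{0\leq s\leq t}\big(f(s)+r(t-s)\big).\]
For $\ell\in L_\Min$ (respectively, $L_\Max$), let $g_\ell$ be the minimum (respectively, maximum) of $\pi(\ell,\ell')+v_{\ell'}$ over the transitions leaving $\ell$. Considering the first move of a play gives
\begin{equation}\label{eq:bellman}
v_\ell=\begin{cases}g_\ell&\text{if $\ell$ is urgent,}\\
\M_{r_\ell}g_\ell&\text{if $\ell\in L_\Min$ is timed,}\\
\X_{r_\ell}g_\ell&\text{if $\ell\in L_\Max$ is timed.}\end{cases}
\end{equation}

At $t=0$, the game is a finite min-cost reachability game. We use the following facts about it, from~\cite{BGHM17} and~\cite[Section~4.1]{BGH22}. Its values, and optimal strategies from the locations of finite value, can be computed in time polynomial in $W$ and the size of the game. Each finite value $v_\ell(0)$ satisfies $|v_\ell(0)|\leq nW$, and belongs to $\Z+\varphi_f(1)$ for some $f\in L_f$.

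Time changes the price of a play by at most $\max_\ell|r_\ell|$, and never disables a transition. Hence an infinite value at $t=0$ persists for all $t$, and a finite one stays finite. Locations of infinite value can be deleted without affecting the other values. We therefore assume that all values are finite.

\subsection{Main results}

\begin{thm}\label{thm:main}
There are constants $c,C>0$ such that the following holds for all integers $n\geq k\geq2$ and $W\geq1$.
\begin{enumerate}
\item\label{it:upper} $\Cut(n,k,W)\leq\min\big(W(Cn/k)^{\lfloor k/2\rfloor},\,2^{Cn}\big)$. For SPTGs that are not integral, the first bound is multiplied by $|L_f|$ and the second is unchanged.
\item\label{it:lower} If $k\leq cn$ and $W\leq2^{cn}$, then $\Cut(n,k,W)\geq W(cn/k)^{\lfloor k/2\rfloor}$. This is witnessed by acyclic games with integer rates of absolute value at most $CnW$.
\item\label{it:algo} The value functions of an SPTG, and optimal strategies when all values are finite, can be computed in time polynomial in the size of the game, in $W$ and in $(2n/k)^k$.
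\end{enumerate}
\end{thm}

Since $\Cut$ is monotone in each argument, it is $2^{\Theta(n)}$ outside the range of item~\ref{it:lower}. Taking $W=1$ and $k=\lfloor cn/2\rfloor$, we obtain:

\begin{cor}\label{cor:exp}
There are acyclic SPTGs with $n$ locations, discrete prices in $\{-1,0,1\}$ and integer rates of absolute value $O(n)$, in which a value function has $2^{\Omega(n)}$ cutpoints.
\end{cor}

The dependence on $k$ in item~\ref{it:algo} is necessary even for the decision problem. Call an SPTG \emph{plain} if it has no urgent location, a single final location, whose cost is $0$, non-negative rates, and transition weights in $\{0,1\}$.

\begin{thm}\label{thm:hard}
The value problem for plain SPTGs, with the rates and an integer threshold written in unary, is EXPTIME-complete. Moreover, there is $c'>0$ such that, for every large enough $k$, its restriction to games with at most $k$ rates cannot be decided in time $O(S^{c'k})$ on inputs of size $S$.
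\end{thm}

\begin{rem}\label{rem:gap}
Corollary~\ref{cor:exp} and Theorem~\ref{thm:hard} contradict the pseudo-polynomial bounds in Theorems~3.4 and~5.13 of~\cite{BGH22}. The gap is in the proof of Lemma~5.12 of that article. Its Lemma~5.8 bounds the number of times that one location forces the computation to restart, in a fixed game. The proof of Lemma~5.12 applies this bound to the game in which the locations of smaller weight have been made urgent, and adds up the results. But this auxiliary game is not fixed. Its final cost functions depend on the clock value at which it is built, and they change at each restart. The finite optimality of SPTGs (Theorem~5.9 there) is not affected, nor are the facts quoted above.
\end{rem}

\subsubsection*{Proof strategy}
Section~\ref{sec:sweep} computes the value functions by a sweep in which a location starts waiting only when it meets a different slope. Section~\ref{sec:upper} deduces that a new line of slope $r$ can only appear in contact with a line of greater slope and with a line of smaller slope. Pieces can then be counted rate by rate, starting from either end of the list of rates. Stopping halfway gives the exponent $\lfloor k/2\rfloor$. Section~\ref{sec:lower} matches this bound by iterating the delay seen in the introduction. Section~\ref{sec:hard} uses the same delay to build a fast periodic signal, which drives the simulation of a Turing machine.

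\section{Computing the value functions}\label{sec:sweep}

The algorithm of this section is a variant of the sweep of~\cite{HIM13}. It accepts negative weights, and it restricts the moments at which a location may start waiting.

\subsection{The sweep}
The \emph{slack} of a transition $(\ell,\ell')$ at time $t$ is $\pi(\ell,\ell')+v_{\ell'}(t)-v_\ell(t)$. By~\eqref{eq:bellman}, it is non-negative if $\ell\in L_\Min$, and non-positive if $\ell\in L_\Max$. The transition is \emph{tight} if its slack is zero. A \emph{component} at time $t$ is a connected component of the undirected graph formed by the tight transitions.

We build times $0=t_0<t_1<\cdots$, and call $[t_i,t_{i+1}]$ \emph{step} $i$. Suppose that the values at $t_i<1$ are known. The \emph{options} of a location $\ell$ in step $i$ are its outgoing transitions that are tight at $t_i$. A timed location has the additional option \emph{wait} in the following cases:
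\begin{itemize}
\item $i=0$, or $\ell$ waited in step $i-1$;
\item $\ell\in L_\Min$ (respectively, $L_\Max$), and its component at $t_i$ contains a location whose slope in step $i-1$ is greater (respectively, smaller) than $r_\ell$.
\end{itemize}

We give each location a \emph{label} $(\sigma_\ell,d_\ell)$, made of a rate, called its \emph{slope}, and an integer in $[0,n-1]$. Labels are ordered lexicographically. The \emph{worth} of waiting in $\ell$ is $(r_\ell,0)$, and the worth of a transition to a location labelled $(\sigma,d)$ is $(\sigma,d+1)$. We enumerate the possible labels $p$ in increasing order. An unlabelled location with an option of worth $p$ receives label $p$ if it belongs to $\Min$, or if all its options already have a worth and none exceeds $p$. The label of a location is thus the least worth of its options for $\Min$, and the greatest for $\Max$. The \emph{choice} of a location is an option whose worth is its label. We say that the location \emph{waits} if its choice is wait. Final locations always wait.

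Let $u_\ell(t)=v_\ell(t_i)+\sigma_\ell(t-t_i)$. We let $t_{i+1}$ be the first time at which the slack, computed with $u$, of a transition that is not tight at $t_i$ vanishes. If this does not happen before $1$, we let $t_{i+1}=1$.

\begin{prop}\label{prop:sweep}
In every step $i$:
\begin{enumerate}
\item[(a)] every location receives a label;
\item[(b)] $\sigma_\ell\leq r_\ell$ for timed $\ell\in L_\Min$, and $\sigma_\ell\geq r_\ell$ for timed $\ell\in L_\Max$;
\item[(c)] $v_\ell=u_\ell$ on $[t_i,t_{i+1}]$ for all $\ell$, and both players have optimal strategies from these times.
\end{enumerate}
\end{prop}
\begin{proof}
We proceed by induction on $i$.

\emph{Items (a) and (b) for $i=0$.} Every non-final location has a tight transition at time $0$. Let $U$ be the set of unlabelled locations. It contains no final location. Each location of $\Max$ in $U$ has a tight transition into $U$, and all tight transitions of a location of $\Min$ in $U$ lead into $U$. Let $x$ be obtained from $v(0)$ by adding a small $\eps>0$ on $U$. Then $x_\ell\leq\pi(\ell,\ell')+x_{\ell'}$ holds for every transition of $\Min$, and for at least one transition from each location of $\Max$. By following the latter, $\Max$ secures $x$. Hence $U$ is empty. Item (b) holds because every timed location may wait.

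\emph{Items (a) and (b) for $i>0$.} Write $(\sigma^-,d^-)$ for the labels of step $i-1$. A chosen transition joins two locations of equal slope, so each former choice is still an option. Fix a component at $t_i$, and let $a$ and $b$ be the least and greatest values of $\sigma^-$ on it. We claim that all its locations are labelled, with slopes in $[a,b]$.

Let $U$ be the set of its locations that are unlabelled or have a slope greater than $b$. If $U$ is not empty, pick $\ell\in U$ with $\sigma^-_\ell$ maximal, and then with $d^-_\ell$ minimal. This location is not final.
\begin{itemize}
\item Suppose $\ell\in L_\Min$. Its former choice is not wait, since this would give $\sigma_\ell\leq r_\ell=\sigma^-_\ell\leq b$. So it is a transition, whose target must be in $U$. The former label of this target is $(\sigma^-_\ell,d^-_\ell-1)$, a contradiction.
\item Suppose $\ell\in L_\Max$. If $\ell$ is timed, then $r_\ell\leq\sigma^-_\ell\leq b$. In all cases, $\ell$ thus has a tight transition to some $\ell'\in U$. Its slack is non-positive in step $i-1$ and zero at $t_i$, so $\sigma^-_{\ell'}\geq\sigma^-_\ell$. These slopes are therefore equal, and the transition was already an option in step $i-1$. Hence $d^-_{\ell'}<d^-_\ell$, a contradiction.
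\end{itemize}
Now let $\ell$ have the least label in the component. It waits, so $\sigma_\ell=r_\ell$. If $r_\ell<a$, then $r_\ell<\sigma^-_\ell$, so $\ell$ belongs to $\Max$ and its former choice is a transition. This transition is still an option, so its target has a smaller label than $\ell$, a contradiction. This proves the claim, and (a). Item (b) is clear when wait is an option. Otherwise we have $r_\ell\geq b$ for $\Min$ and $r_\ell\leq a$ for $\Max$, and the claim applies.

\emph{Item (c).} The slacks computed with $u$ keep their signs throughout the step. This follows from the labels for the transitions that are tight at $t_i$, and from the definition of $t_{i+1}$ for the others.

Start with a remaining time in $(t_i,t_{i+1}]$, and let one player follow its choices: it takes the chosen transition at once, or waits until the remaining time is $t_i$. Once the remaining time is $t_i$, it plays optimally. A delay that goes past $t_i$ is regarded as split at $t_i$. Until then, consider the cost accumulated so far plus the value of $u$ at the current configuration. Chosen moves leave this quantity unchanged. By (b) and the signs of the slacks, no move of $\Min$ decreases it and no move of $\Max$ increases it. Hence $\Max$ secures $u$. So does $\Min$, except on infinite plays whose remaining time stays above $t_i$.

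Consider a cycle made of chosen transitions of $\Min$ and arbitrary transitions of $\Max$. Its weight is the sum of its slacks at an interior time of the step, so it is at most $0$. If it were $0$, all its transitions would be tight throughout the step, and $d$ would decrease along each of them, which is impossible. So its weight is at most $-1$, and the accumulated cost tends to $-\infty$ along those infinite plays. Since the values are finite, $\Min$ has an attractor strategy that reaches $L_f$ within $n$ moves, at a bounded cost. It secures $u$ by switching to this strategy once the accumulated cost is low enough, as in~\cite{BGHM17,BGH22}.
\end{proof}

\subsection{Termination}
The potential argument of~\cite{HIM13} only involves the labels, so it adapts to our setting.

\begin{prop}\label{prop:steps}
Each $t_i\in(0,1)$ is a cutpoint of some $v_\ell$, and there are $2^{O(n)}$ steps.
\end{prop}
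\begin{proof}
Some transition $(\ell,\ell')$ becomes tight at $t_i$. If $\ell\in L_\Min$, then $\sigma^-_{\ell'}<\sigma^-_\ell$, whereas $\sigma_{\ell'}\geq\sigma_\ell$. The case of $\Max$ is symmetric. So some slope changes at $t_i$.

Let $p$ be the least label that is not carried by the same locations in steps $i-1$ and $i$. A location of $\Min$ with former label $p$ keeps it, because its former choice still has worth $p$. Now consider a location of $\Max$ with new label $p$. Its former choice now has worth at most $p$. This worth involves only labels smaller than $p$, so it has not changed, and the former label was also $p$. Thus the set of locations labelled $p$ can only gain locations of $\Min$ and lose locations of $\Max$.

For each label, subtract the number of locations of $\Max$ that carry it from the number of locations of $\Min$ that do. The resulting vector increases lexicographically at each step. For a given slope, the integers $d$ in use form an initial segment. The vector is therefore determined by a word of length at most $3n$ over five letters, which lists the types of the locations label by label, with separators between labels and between slopes. There are $2^{O(n)}$ such words.
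\end{proof}

In particular, the value functions are continuous and piecewise affine, and the second bound of Theorem~\ref{thm:main}(\ref{it:upper}) holds.

\section{SPTGs with few rates have few cutpoints}\label{sec:upper}

We now prove the first bound of Theorem~\ref{thm:main}(\ref{it:upper}). Let $D=nW$. Two locations $\ell$ and $\ell'$ are \emph{linked} at time $t$ if $v_\ell(t)-v_{\ell'}(t)$ is an integer in $[-D,D]$. Locations of the same component are linked. A \emph{stretch} of a timed location $\ell$ is a maximal closed interval on which $v_\ell$ has slope $r_\ell$, and which contains a step where $\ell$ waits. Distinct stretches of a location are disjoint.

\subsection{Properties of stretches}

\begin{lem}\label{lem:birth}
\begin{enumerate}
\item In each step, each location $\ell$ is linked throughout the step to a waiting location of rate $\sigma_\ell$.
\item Let $J$ be a stretch of $\ell$ with $0\notin J$. At some time $s\in J$ other than its right endpoint, $\ell$ is linked to a location of greater rate that has a stretch containing $s$. The same holds, possibly at another time, with a location of smaller rate.
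\end{enumerate}
\end{lem}
\begin{proof}
For the first item, follow the chosen transitions from $\ell$. For the second, $\ell$ is not final, and by symmetry we may assume $\ell\in L_\Min$. In the step just before $J$, the slope of $\ell$ is smaller than $r_\ell$, by Proposition~\ref{prop:sweep}(b). The first item then provides a location of smaller rate, at the left endpoint of $J$.

Next, let $s$ be the beginning of the first step of $J$ in which $\ell$ waits. Since $\ell$ did not wait in the previous step, its component at $s$ contains a location of former slope greater than $r_\ell$. The former choices lead from there, within the component, to a location of greater rate that waited in the previous step.
\end{proof}

It follows that no piece has a large intercept, however large the rates are. This is what makes the bound linear in $W$.

\begin{lem}\label{lem:intercept}
In every step, $|v_\ell(t)-\sigma_\ell t|\leq(k+1)D$ for all $\ell$.
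\end{lem}
\begin{proof}
On a stretch $J$ of $\ell$, the function $v_\ell(t)-r_\ell t$ is a constant $I(J)$. If $0\in J$, then $|I(J)|\leq D$. Otherwise, Lemma~\ref{lem:birth} gives a time $s$ and a stretch $J'$ of a location $\ell'$ of smaller rate such that
\[I(J)=v_\ell(s)-r_\ell s\leq v_{\ell'}(s)+D-r_{\ell'}s=I(J')+D.\]
By induction on the rate, $I(J)\leq kD$. Using greater rates instead gives $I(J)\geq-kD$. We conclude with the first item of Lemma~\ref{lem:birth}.
\end{proof}

\subsection{Counting the pieces}
Let $\rho_1>\cdots>\rho_k$ be the rates, completed with unused ones if the game has fewer than $k$. Let $n_j$ be the number of timed locations of rate $\rho_j$, and let $\mu\leq|L_f|$ be the number of classes modulo $1$ among the numbers $\varphi_f(1)$. For integral games, $\mu=1$.

Let $Z(\ell,\ell')$ be the set of times that lie in a stretch of $\ell'$ and at which $\ell$ and $\ell'$ are linked. Let $Z_j(\ell)$ be the union of the sets $Z(\ell,\ell')$ over the locations $\ell'$ of rate $\rho_j$. It is a finite union of disjoint closed intervals, possibly reduced to points, which we call its \emph{blocks}. The function $v_\ell$ has slope $\rho_j$ on each block that is not a point. Conversely, by Lemma~\ref{lem:birth}, each maximal affine piece of $v_\ell$ of slope $\rho_j$ is a block of $Z_j(\ell)$. Let $P_j$ be the maximum over $\ell$ of the total number of blocks of $Z_1(\ell),\dots,Z_j(\ell)$.

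\begin{lem}\label{lem:count}
Let $Q=1+3k^2D$. Then $P_1\leq\mu(4D+1)$, and $P_j+Q\leq(1+3n_j)(P_{j-1}+Q)$ for $j\geq2$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:birth}, all stretches of rate $\rho_1$ contain $0$. On $Z_1(\ell)$, the function $v_\ell(t)-\rho_1t$ thus takes values in $[-2D,2D]$ that fall in $\mu$ classes modulo $1$. This function is non-increasing, and the stretches concerned are initial intervals. So each value is taken on a single subinterval of $Z_1(\ell)$, which gives the bound on $P_1$.

Now let $j\geq2$. Fix $\ell$, and fix $\ell'$ of rate $\rho_j$. Each block of $Z(\ell,\ell')$ is either the first one in its stretch of $\ell'$, or is separated from the previous one by an open interval $(a,b)$ inside that stretch. Let $y=v_\ell-v_{\ell'}$. We distinguish three cases.
\begin{itemize}
\item \emph{First blocks.} By Lemma~\ref{lem:birth}, each stretch of $\ell'$ that does not contain $0$ contains a time $s\in Z_i(\ell')$, with $i<j$, just after which $v_{\ell'}$ has slope $\rho_j$. This time is the right endpoint of a block of $Z_i(\ell')$. So $\ell'$ has at most $1+P_{j-1}$ stretches.
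\item \emph{Intervals with $y(a)=y(b)$.} The function $y$ is not constant on $[a,b]$. If it exceeds $y(a)$ there, its first maximum is the end of a piece of $v_\ell$ of slope greater than $\rho_j$. Otherwise, its last minimum is the beginning of such a piece. This point lies in $(a,b)$, so there are at most $2P_{j-1}$ such intervals.
\item \emph{Intervals with $y(a)\neq y(b)$.} In each of them, $y$ varies by at least $1$ while it lies in $[-D,D]$. Suppose that $|y(t)|\leq D$, that $\ell'$ has slope $\rho_j$ at $t$, and that $\ell$ has slope $\rho_i\neq\rho_j$. Lemma~\ref{lem:intercept} gives $t\leq(2k+3)D/|\rho_i-\rho_j|$. For each $i$, the total variation of $y$ over these times is therefore at most $(2k+3)D$. So there are at most $(k-1)(2k+3)D\leq3k^2D$ such intervals.
\end{itemize}
Hence $Z(\ell,\ell')$ has at most $3P_{j-1}+Q$ blocks, and $P_j\leq P_{j-1}+n_j(3P_{j-1}+Q)$.
\end{proof}

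\begin{proof}[Proof of items~\ref{it:upper} and~\ref{it:algo} of Theorem~\ref{thm:main}]
Let $h=\lfloor k/2\rfloor$. We use Lemma~\ref{lem:count}, and then the inequality of arithmetic and geometric means on the $h$ numbers $n/h,1+3n_2,\dots,1+3n_h$:
\[P_h\leq5\mu k^2\,nW\prod_{j=2}^h(1+3n_j)\leq5\mu k^2h\,W\,(5n/h)^h.\]
This bounds the number of pieces of $v_\ell$ whose slope is one of the $h$ greatest rates. Lemmas~\ref{lem:birth} and~\ref{lem:intercept} are symmetric, so the same bound holds for the $h$ smallest rates. At most one rate is in neither group. Every cutpoint is therefore an endpoint of a piece that we have counted. So there are at most $20\mu k^2h\,W(5n/h)^h$ cutpoints, which is at most $\mu W(Cn/k)^h$ for a suitable constant $C$.

By Proposition~\ref{prop:steps}, the number of steps is at most one plus $n$ times this bound. Each step takes polynomially many arithmetic operations. The length of each step but the last is a slack divided by a difference of two rates. Hence a common denominator of the current numbers gains only polynomially many bits per step. Optimal strategies are given by the choices, as in the proof of Proposition~\ref{prop:sweep}(c). This proves item~\ref{it:algo}.
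\end{proof}

\section{SPTGs with many cutpoints}\label{sec:lower}

We turn to the lower bound. It is convenient to describe games by the equations that their values satisfy.

\subsection{Networks and signals}
A \emph{network} is a finite set of \emph{nodes}. Each node is defined by an expression of one of the forms
\[\rho t,\qquad f+w,\qquad\min(f,g),\qquad\max(f,g),\qquad\M_\rho f,\qquad\X_\rho f,\]
where $f$ and $g$ are nodes, the \emph{shift} $w$ is an integer, and the \emph{slope} $\rho$ is rational.

Let $T$ be a positive integer such that $T\rho\in\Z$ for all slopes $\rho$. The network then describes an integral SPTG. A node $\rho t$ is a final location of cost $T\rho(1-\nu)$. A node $\M_\rho f$ or $\X_\rho f$ is a timed location of $\Min$ or $\Max$, of rate $T\rho$. The other nodes are urgent, and shifts are transition weights. By~\eqref{eq:bellman}, the functions $t\mapsto v_\ell(t/T)$ satisfy the equations of the network on $[0,T]$.

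In an acyclic network, the equations determine the functions on all of $[0,\infty)$, and we identify a node with its function. We may then use $-f$ along with $f$, at the cost of doubling the size. Indeed, it suffices to add a dual copy of the network, in which $\min$ and $\M$ are exchanged with $\max$ and $\X$, and all slopes and shifts are negated. A shift by $w$ can be split into $\lceil|w|/W\rceil$ shifts of absolute value at most $W$.

Let $E\subset(0,\infty)$ be a finite non-empty set, whose points we call \emph{edges}. Let $\gap(E)$ be the least distance between two edges, or $\infty$ if there is only one. Let $d_E(t)$ be the distance from $t$ to $E$, with a minus sign if the number of edges smaller than $t$ is even. Writing $[f]_a=\max(-a,\min(a,f))$, we define the \emph{signal} of slope $s$ and amplitude $a$ by
\[\Sig(E,s,a)=[s\,d_E]_a.\]
Its edges are alternately rising and falling. Signals can be superposed and delayed.

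\begin{lem}\label{lem:signals}
\begin{enumerate}
\item Let $f\oplus g=\max(\min(f,-g),\min(-f,g))$. If $E$ and $F$ are disjoint, then
\[\Sig(E,s,a)\oplus\Sig(F,s,b)=\Sig(E\cup F,s,\min(a,b)).\]
\item Let $0<r<s$ and $0<a\leq b$. If $\gap(E)\geq2a/r$ and $\min E\geq a/s$, then
\[\X_{-r}\M_r[\Sig(E,s,b)]_a=\Sig\big(E+a(1/r-1/s),\,r,\,a\big).\]
\end{enumerate}
\end{lem}
\begin{proof}
We have $|f\oplus g|=\min(|f|,|g|)$, and $f\oplus g$ is positive exactly when $f$ and $g$ have opposite signs. This gives the first item.

The function $[\Sig(E,s,b)]_a$ equals $\pm a$, except on the ramps $[e-a/s,e+a/s]$ with $e\in E$. The operator $\M_r$ replaces each rising ramp by a ramp of slope $r$ with the same starting point. The new ramp lasts $2a/r$, so it ends no later than the start of the next one. Nothing else is changed. The operator $\X_{-r}$ then does the same to the falling ramps. The ramp of $e$ now crosses $0$ at time $e-a/s+a/r$.
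\end{proof}

\subsection{Generating small constants}
A short delay requires a small constant $a$, whereas only integers are available as shifts. The next lemma lets the game produce such constants by itself, after a start-up time.

\begin{lem}\label{lem:constants}
Let $1/3\leq r<1$ be rational, and let $\theta=(1-r)/(1+r)$. Let $b_1,\dots,b_m\in\{0,1\}$, $a_0=0$ and $a_j=\theta(a_{j-1}+b_j)$. There is an acyclic network with $O(m)$ nodes, shifts in $\{-1,0,1\}$ and slopes in $\{0,\pm1,r\}$, which has nodes $c_j$ such that $-1\leq c_j\leq-a_j$ everywhere and $c_j=-a_j$ on $[9j,\infty)$.
\end{lem}
\begin{proof}
Since $\theta\leq1/2$, all $a_j$ lie in $[0,1]$. Take $c_0=0$. Given $c_{j-1}$, let $a=a_{j-1}+b_j\leq2$ and $\tau=9j-1$, and define
\[f=\M_r\max(c_{j-1}-b_j,\;t-\tau),\qquad c_j=\X_0\max\big(-1,\min(f,\tau-t)\big).\]
The argument of $\M_r$ lies in $[-2,-a]$ up to time $\tau-a$. It equals $-a$ on $[\tau-8,\tau-a]$, an interval of length at least $6\geq2/r$, and it equals $t-\tau$ afterwards. Hence $f\leq-a$ up to time $\tau-a$, and $f(t)=-a+r(t-\tau+a)$ from then on. This line meets $\tau-t$ at time $\tau+\theta a\leq9j$ and height $-\theta a=-a_j$, which is the maximum of $\min(f,\tau-t)$. The lines $t-\tau$ and $\tau-t$, for all $j$, are provided by two chains of $9m$ unit shifts.
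\end{proof}

The start-up time is harmless, because delays forget the distant past. We say that a node \emph{realises} a function \emph{from time $\tau$} if the two agree on $[\tau,\infty)$. If $|f|\leq B$ and $r>0$, then $\M_rf$ and $\X_{-r}f$ are also bounded by $B$, and their values at $t$ only depend on the values of $f$ on $[t-2B/r,t]$. This has the following consequence, which we use without further mention. Suppose that $r\geq1/2$ in Lemma~\ref{lem:signals}(2), and that the signal and the constants $\pm a$ are realised from time $\tau$ by nodes bounded by $B\geq b$. Then the delayed signal is realised from time $\tau+8B$, by a node bounded by $B$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:lower})]
Let $h=\lfloor k/2\rfloor$ and let $q\geq1$ be an integer. We build an acyclic network with $O(hq+\log W)$ nodes, shifts bounded by $W$, at most $2h$ slopes, all in $[-1,1]$, and $T=O(hq+qW)$. One of its nodes has at least $Wq^h$ cutpoints in $(0,T)$. The result follows by taking $q=\lceil cn/k\rceil$ with $c$ small enough.

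\emph{First stage: folding.} This stage is a variant of the construction of~\cite{FIS20}. Let $N=2^b$ be the least power of two with $N\geq2qW$, and let $\tau=20hq$. Define
\[g_0=t-\tau-N,\qquad g_j=\max(g_{j-1},-g_{j-1})-N/2^j\quad(1\leq j\leq b).\]
Then $-g_b=d_{E_1}$, where $E_1=\{\tau+1,\tau+3,\dots,\tau+2N-1\}$. After splitting the shifts, this takes $O(\tau+N/W+b)$ nodes, and uses only the slopes $\pm1$. The function $g_b$ has $N-1\geq qW$ cutpoints, which settles the case $h=1$ with $T=\tau+2N$.

From now on, $h\geq2$. Let $K=2h$, and let $s_i=1-(i-1)/K>1/2$ for $1\leq i\leq h$. The numbers $\kappa_i=1/s_{i+1}-1/s_i$ lie in $[1/K,1]$. Lemma~\ref{lem:constants} with $r=s_2$ realises the constants $-\theta,-\theta^2,\dots,-\theta^{hq}$ from time $9hq$, where $\theta=1/(2K-1)$.

\emph{Middle stages: multiplying the edges.} For $1\leq i\leq h-1$ and $m=(i-1)q$, we realise from time $9hq+8i$ a signal
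\[f_i=\Sig(E_i,s_i,\theta^m),\qquad\text{with }|E_i|=Nq^{i-1}\text{ and }\gap(E_i)\geq4\theta^{m+1}.\]
We start with $f_1=[d_{E_1}]_1$. To obtain $f_{i+1}$, apply Lemma~\ref{lem:signals}(2) to $f_i$ with $r=s_{i+1}$ and $a=\theta^{m+j}$, for $j=1,\dots,q$. This gives $q$ signals, whose edges are those of $E_i$ translated by $\kappa_i\theta^{m+j}$. Translates of distinct edges are at distance at least $3\theta^{m+1}$. Translates of the same edge are at distance at least $(1-\theta)\theta^{m+q-1}/K$. As $K\geq4$, both numbers are at least $4\theta^{m+q+1}$. Superposing the $q$ signals yields $f_{i+1}$, with $O(q)$ new nodes.

\emph{Last stage: staircases.} Let $f=f_{h-1}$, $m=(h-2)q$, $s=s_{h-1}$ and $r=s_h$. For $1\leq j\leq q$, let $a_j=-\theta^{m+j}$ and $b_j=-\theta^{m+2q+1-j}$, so that
\[a_1<\cdots<a_q<b_q<\cdots<b_1<0.\]
Define $u_j=\M_r\max(a_j,f)$ and $w=\max_j\min(u_j,b_j)$. These functions are realised from time $9hq+8h\leq\tau$.

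Let $e$ be a rising edge of $f$. On $[e+a_j/s,e]$ we have $f(t)=s(t-e)$, and on $[e,e+4\theta^{m+1}]$ we have $f\geq0$. Hence $u_j$ equals $a_j$ at time $e+a_j/s$, and then follows the line
\[\Lambda_j(t)=a_j(1-r/s)+r(t-e)\]
until it reaches $0$, which happens by time $e+\theta^{m+1}$. It stays non-negative until time $e+4\theta^{m+1}$. Therefore
\[w=\max_j\min(\Lambda_j,b_j)\qquad\text{on }[e+a_q/s,\;e+4\theta^{m+1}].\]
We have $\Lambda_1<\cdots<\Lambda_q$, and $\Lambda_j$ reaches $b_j$ at a time in $(e+a_q/s,\,e+\theta^{m+1})$. At that time, all the other terms of the maximum are smaller than $b_j$, so $w$ has a cutpoint. These $q$ times are distinct, and different rising edges give disjoint intervals. As there are $Nq^{h-2}/2$ rising edges, $w$ has at least $Nq^{h-1}/2\geq Wq^h$ cutpoints.

They all lie in $(\tau,\tau+2N)$, and we take for $T$ the least multiple of $K$ with $T\geq\tau+2N$. We do not need the dual of the last stage, nor, when $h=2$, the dual of the network of Lemma~\ref{lem:constants}. So the slopes used are $0,\pm s_1,\dots,\pm s_{h-1}$ and $s_h$, and there are $2h$ of them.
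\end{proof}

\section{The value problem with unary weights}\label{sec:hard}

It remains to prove Theorem~\ref{thm:hard}. Membership in EXPTIME follows from Theorem~\ref{thm:main}(\ref{it:algo}). For the lower bounds, we build a game that applies a given map to a vector once in each period of a fast signal.

\subsection{Averaging programs}
An \emph{averaging program} is a vector $x\in\{-1,0,1\}^d$ together with a map $\Phi\colon\R^d\to\R^d$. Each coordinate of the map has the form $\Phi_i=(\Gamma_i+\Gamma_i')/2$, where $\Gamma_i$ and $\Gamma_i'$ are built from the variables with $\min$ and $\max$. The map $\Phi$ is positively homogeneous and preserves $[-1,1]^d$. The program \emph{accepts within $N$ rounds} if the first coordinate of $\Phi^j(x)$ is positive for some $1\leq j\leq N$.

Balaji et al.~\cite{BKN19} showed that iterating maps of this kind is EXPTIME-hard. As we need to count the rounds, we give a direct simulation, using the stack encoding of Siegelmann and Sontag~\cite{SS95}.

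\begin{lem}\label{lem:programs}
Fix a deterministic one-tape Turing machine. From a word of length $m$, one can build an averaging program that accepts within $O(m(R+m))$ rounds if the machine accepts the word in $R$ moves, and that never accepts otherwise. The construction takes polynomial time, with an exponent that does not depend on the machine.
\end{lem}
\begin{proof}
Take a deterministic machine with two binary stacks and $O(m)$ states, which pushes the word and then simulates the Turing machine with constant slowdown. We encode a configuration at a scale $u>0$, which is itself a coordinate. Each state has a coordinate, equal to $u$ for the current state and to $0$ for the others. A stack $b_1b_2\cdots$, read from the top, is encoded by $y=u\sum_i(2b_i+1)4^{-i}$.

Let $\langle z\rangle=\max(0,\min(u,z))$, and represent true and false by $u$ and $0$. Then $\langle4y\rangle$ tells whether the stack is non-empty, and $\langle4y-2u\rangle$ tells whether its top is $1$. The Boolean operations are $\min$, $\max$ and $z\mapsto u-z$. Pushing $b$ gives $(y+(2b+1)u)/4$, and popping $b$ gives $4y-(2b+1)u$. The next value of a state or stack coordinate is the maximum, over the rules, of $\min(g,\langle z\rangle)$, where $g$ is the truth value of the rule's condition and $z$ is the value it prescribes. Multiplying the scale by $4$ at each move removes the division. One move is thus computed by a circuit of size $O(m)$ with gates $+$, $-$, $\min$ and $\max$. The initial encoding, at scale $1$, has entries in $\{0,1\}$.

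Arrange this circuit in $\delta=O(m)$ layers by inserting identity gates, and identify its outputs with its inputs. The program has two coordinates for each gate, which hold a value and its opposite, and one coordinate that is always $0$. A gate $+$ or $-$ becomes the average of two coordinates. Any other gate is averaged with $0$. Every layer thus computes half of what the circuit computes. Start with the initial encoding in the input layer, and with zeros elsewhere. By homogeneity, the input layer encodes the $j$-th configuration after $j\delta$ rounds, and it is zero after the other rounds. Let the first coordinate be that of the accepting state.
\end{proof}

\subsection{Periodic signals}
The edges built in Section~\ref{sec:lower} are irregularly spaced, because a delay between two close slopes is short compared with the gap. We obtain regular spacing by keeping many phases of the same signal.

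\begin{lem}\label{lem:clock}
Let $K\geq32$ and $q\geq2$ be powers of two, and let $u=q^{-K/2}$ and $\lambda=Ku$. There is $T_0=O(K^2+K\log q)$ with the following property. For each integer $T\geq T_0$, one can build in time polynomial in $K$, $q$ and $T$ an acyclic network that realises, from time $T-3$, signals
\[\Sig(F_p,1/2,\lambda/4)\qquad(0\leq p<2K).\]
The sets $F_p$ are pairwise disjoint, and $F_p$ coincides with $pu+2\lambda\Z$ on $[T-2,T+1]$. The shifts are in $\{-1,0,1\}$. The slopes are $0$, $\pm1/3$, and $\pm(1-i/K)$ for $0\leq i\leq K/2$.
\end{lem}
\begin{proof}
Let $s_i=1-i/K$, $u_i=q^{-i}$ and $e_i=T-3+u_1+\cdots+u_i$. For $0\leq i\leq K/2$, let
\[F_{i,p}=\{e_i+ju_i\mid0\leq j<2Kq^i,\ j\equiv p\bmod2K\}.\]
We build signals with edges $F_{i,p}$, slope $s_i$ and amplitude at least $Ku_is_i^2$. For $i=0$, take $[t-e_0-p]_K$.

Given the signals of level $i$, apply Lemma~\ref{lem:signals}(2) to each of them with $r=s_{i+1}$ and $a=ju_{i+1}Ks_is_{i+1}$, for $j=1,\dots,q$. This is allowed, since $a\leq Ku_is_i^2$ and $2a/r\leq2Ku_i\leq\gap(F_{i,p})$. The edges are translated by $ju_{i+1}$, and $a\geq Ku_{i+1}s_{i+1}^2$. The $2Kq$ translated sets partition the points of level $i+1$ according to their index modulo $2Kq$. Superposing them in groups of $q$ gives the signals of level $i+1$.

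At level $K/2$, the slope is $1/2$, and we cut the amplitude down to $\lambda/4$. The edges fill the grid $u\Z$ on an interval of length $2K$ that starts before $T-2$. Renumbering the signals gives the sets $F_p$.

All the constants used are dyadic numbers in $[-K,K]$ with $O(K\log q)$ digits. Lemma~\ref{lem:constants} with $r=1/3$, hence $\theta=1/2$, realises their fractional parts from time $O(K\log q)$, and shifts provide their integer parts. These nodes and the signals are bounded by $K+1$, so each level adds $8(K+1)$ to the start-up time. This gives $T_0$.
\end{proof}

\subsection{Simulating a program}
Fix an averaging program $(x,\Phi)$ and the network of Lemma~\ref{lem:clock}. Let
\[r=\tfrac1{64},\qquad r'=\tfrac{97}{35}\,r,\qquad Y=r\lambda,\qquad\eps=Y/8,\qquad N=\frac1{2\lambda}=\frac{q^{K/2}}{2K}.\]
We call the times $c_j=T-1+2j\lambda$ \emph{valleys}, for $0\leq j<N$, and the times $p_j=T-1+(2j+1)\lambda$ \emph{peaks}, for $-1\leq j<N$. Picture a zigzag of slopes $\pm r$, with height $-Y$ at the valleys and $0$ at the peaks. The coordinates of the program will be stored as small deviations from this zigzag. Locations of $\Max$ hold them on the way down, and locations of $\Min$ hold them on the way up.

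Two nodes $\alpha$ and $\beta$ control the transfers. For $\alpha$, superpose the two signals with edges at $c_j-\lambda/2$ and $c_j+\lambda/32$. Choose the sign so that the result is negative between these two times, and truncate it to $[-Y-\eps,3Y]$. For $\beta$, superpose the two signals with edges at $p_j-\lambda/2$ and $p_j$. Choose the sign so that the result is positive between these two times, and truncate it to $[-3Y,\eps]$. These bounds, and the constants $\pm\eps$, are dyadic with $O(K\log q)$ digits. Enlarging $T_0$, we realise them from time $T-3$. Finally, replace $\alpha$ by $\max(\alpha,T-3-t)$ and $\beta$ by $\min(\beta,t-T+3)$, which hides the start-up period. We obtain the following properties.
\begin{itemize}
\item At all times, $\alpha\geq-Y-\eps$ and $\beta\leq\eps$.
\item Let $z=t-c_j$. For $|z|\leq\lambda/4$, $\alpha+Y$ is $z/2$ truncated to $[-\eps,4Y]$. For $\lambda/4\leq z\leq5\lambda/4$, it equals $4Y$.
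\item Let $z=t-p_j$. For $|z|\leq\lambda/4$, $\beta$ is $-z/2$ truncated to $[-3Y,\eps]$. For $\lambda/4\leq z\leq5\lambda/4$, it equals $-3Y$.
\item On $[T-1,T]$, $\beta$ is positive exactly on the intervals $(p_j-\lambda/2,p_j)$ with $0\leq j<N$.
\end{itemize}

For each coordinate $i$, we add the following nodes, where $B=(B_1,\dots,B_d)$:
\begin{align*}
I_i&=\max\big(\min(A_i,\,t-T+1),\ \min(\eps x_i,\,T-1-t)\big),\\
B_i&=\X_{-r}\min(\beta,I_i),\\
H_i&=\M_{r'}\max\big(\alpha,\min(\Gamma_i(B),\Gamma_i'(B))\big),\\
A_i&=\M_r\max\big(H_i,\Gamma_i(B),\Gamma_i'(B)\big).
\end{align*}
We also add the output node $O=\X_0\min(\beta,A_1,t-T+1)$. We choose for $T$ a multiple of the denominators of all the slopes, so that the network describes an SPTG.

This network has cycles. Their transitions all have weight $0$, and each cycle passes through a node $\min(\beta,I_i)$, from which $\Min$ can move to the acyclic part. Hence all values are finite. The nodes now denote the value functions on $[0,T]$, and we only use the fact that they satisfy the equations.

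\begin{lem}\label{lem:simulation}
Let $\theta=31/33$ and $x^j=\frac{31}{32}\,\eps\,\theta^{2j}\,\Phi^j(x)$. For all $i$ and $0\leq j<N$,
\begin{align}
B_i(c_j+z)&=-Y-rz+x^j_i&&\text{for }|z|\leq\lambda/4,\label{eq:B}\\
A_i(c_j+z)&=-Y+rz+\theta\,\Phi_i(x^j)&&\text{for }\lambda/4\leq z\leq5\lambda/4.\label{eq:A}
\end{align}
Consequently, $O(T)>0$ if and only if the program accepts within $N$ rounds.
\end{lem}
\begin{proof}
We use one observation repeatedly. Let $\Lambda$ be a line of slope $\rho$. If $f\geq\Lambda$ on $[0,b]$ and $f(a)=\Lambda(a)$, then $\M_\rho f=\Lambda$ on $[a,b]$. The same holds for $\X_\rho f$ if $f\leq\Lambda$. Note also that $|x^j_i|\leq\eps$ and $2r<r'<3r$.

\emph{From~\eqref{eq:B} to~\eqref{eq:A}.} We measure time by $z=t-c_j$, and heights from the level $-Y$. Let $y^-\leq y^+$ be the two numbers $\Gamma_i(x^j)$ and $\Gamma'_i(x^j)$. For $|z|\leq\lambda/4$, the minimum and maximum of $\Gamma_i(B)$ and $\Gamma_i'(B)$ are $y^--rz$ and $y^+-rz$.

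The lines $y^--rz$ and $z/2$ meet at a time $z_1$ with $|z_1|\leq2\eps$, at a height in $[-\eps,\eps]$. The line of slope $r'$ through this point is
\[\Lambda'(z)=r'z+\frac{1/2-r'}{1/2+r}\,y^-=r'z+\frac{31}{35}\,y^-.\]
The argument of $\M_{r'}$ equals $\Lambda'$ at $z_1$. It is at least $\Lambda'$ for all $z\leq5\lambda/4$. Indeed, $\Lambda'\leq-\eps$ for $z\leq-\lambda/4$; we have $\Lambda'\leq\max(y^--rz,z/2)$ everywhere; and $\Lambda'\leq4Y$ for $z\leq5\lambda/4$. So $H_i=\Lambda'$ on $[z_1,5\lambda/4]$. Moreover $H_i\geq-\eps$ at all times, because this holds for $\alpha$.

The lines $y^+-rz$ and $\Lambda'$ meet at a time $z_2\geq z_1$, with $|z_2|\leq2\eps/(3r)<\lambda/4$. The line of slope $r$ through this point is
\[\Lambda(z)=rz+\frac{(r'-r)\,y^++2r\cdot\frac{31}{35}\,y^-}{r'+r}=rz+\frac{31}{66}(y^++y^-)=rz+\theta\,\Phi_i(x^j).\]
The slope $r'$ was chosen to make the two coefficients equal. The argument of $\M_r$ equals $\Lambda$ at $z_2$, and it is at least $\Lambda$ for all $z\leq5\lambda/4$. Indeed, $H_i\geq-\eps\geq\Lambda$ for $z\leq-\lambda/4$; we have $y^+-rz\geq\Lambda$ on $[-\lambda/4,z_2]$; and $H_i=\Lambda'\geq\Lambda$ on $[z_2,5\lambda/4]$. So $A_i=\Lambda$ on $[z_2,5\lambda/4]$, which gives~\eqref{eq:A}.

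\emph{Proof of~\eqref{eq:B}, assuming~\eqref{eq:A} for $j-1$ if $j>0$.} We now let $z=t-p_{j-1}$, and measure heights from $0$. For $|z|\leq\lambda/4$, the node $I_i$ follows a line. This line is the constant $\eps x_i$ if $j=0$, and is $A_i=rz+\theta\Phi_i(x^{j-1})$ otherwise. It meets $-z/2$ at a time $z_3$ with $|z_3|\leq2\eps$, at a height in $[-\eps,\eps]$. Since
\[\frac{1/2-r}{1/2}=\frac{31}{32}\qquad\text{and}\qquad\frac{1/2-r}{1/2+r}=\theta,\]
the line of slope $-r$ through this point is $\Lambda''(z)=-rz+x^j_i$ in both cases. The function $\min(\beta,I_i)$ equals $\Lambda''$ at $z_3$, and it is at most $\Lambda''$ for all $z\leq5\lambda/4$. Indeed, $\Lambda''\geq\eps$ for $z\leq-\lambda/4$; we have $\Lambda''\geq\min(I_i,-z/2)$ for $|z|\leq\lambda/4$; and $\Lambda''\geq-3Y$ for $z\leq5\lambda/4$. So $B_i=\Lambda''$ on $[z_3,5\lambda/4]$. As $c_j=p_{j-1}+\lambda$, this gives~\eqref{eq:B}.

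Finally, $O(T)>0$ if and only if $A_1$ is positive somewhere on one of the intervals $(p_j-\lambda/2,p_j)$ with $0\leq j<N$. There, $A_1(t)=r(t-p_j)+\theta\Phi_1(x^j)$. So this happens exactly when the first coordinate of $\Phi^{j+1}(x)$ is positive.
\end{proof}

\subsection{Reduction to plain games}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The SPTG built above has at most $K+8$ rates, which are integers in $[-T,T]$ and include $\pm T$. Its transition weights are in $\{-1,0,1\}$. Its size and $T$ are polynomial in $K$, $q$ and the size of the program. We make it plain in four steps, none of which increases the number of rates.
\begin{enumerate}
\item Add $T$ to every rate, including the rates of the final locations. The price of every terminating play from clock value $0$ increases by $T$. The rates now lie in $[0,2T]$.
\item Replace each final location by a timed location of $\Max$ with the same rate, and with a transition of weight $0$ to a new final location of cost $0$. The values do not change.
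\item Let $\delta(\ell)$ be the least weight of a path from $\ell$ to the final location. It is finite, because all cycles have weight $0$. Replace $\pi(\ell,\ell')$ by $\pi(\ell,\ell')+\delta(\ell')-\delta(\ell)\geq0$. This subtracts $\delta(\ell)$ from the value of $\ell$. Then split each positive weight into unit weights, using new urgent locations.
\item Make the urgent locations timed, with rate $2T$ for $\Min$ and rate $0$ for $\Max$. All slopes lie in $[0,2T]$, so these locations satisfy the inequalities of Proposition~\ref{prop:sweep}(b). The strategies in the proof of item (c) therefore still secure the same values.
\end{enumerate}
The result is a plain SPTG of polynomial size in unary. By Lemma~\ref{lem:simulation}, the program accepts within $N$ rounds if and only if $\Val(O,0)>T-\delta(O)$.

Consider a language in EXPTIME and a word of length $m$. Apply Lemma~\ref{lem:programs}, and take $q=2$ and $K$ polynomial in $m$, large enough for $N=2^{K/2}/(2K)$ to exceed the number of rounds needed. Since EXPTIME is closed under complement, this proves hardness.

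Now fix a large $k$, and let $K$ be the greatest power of two with $K+8\leq k$. By the time hierarchy theorem and the quadratic simulation by one tape, some language is decided by a one-tape machine in time $O(m^{K/2-2})$, but by no machine in time $O(m^{K/8})$. Take for $q$ the least power of two with $q\geq m$. Then $N\geq m^{K/2}/(2K)$, which for large $m$ exceeds the $O(m^{K/2-1})$ rounds needed. The reduction runs in time $O(m^{e})$, where $e$ does not depend on $k$. An algorithm running in time $O(S^{K/(8e)})$ on games with at most $k$ rates would thus decide this language in time $O(m^{K/8})$, as soon as $K\geq8e$. Since $K\geq k/4$, we can take $c'=1/(32e)$.
\end{proof}

\section{Conclusion}

We have determined the worst-case number of cutpoints of SPTGs with arbitrary weights. The discrete prices contribute one linear factor, and each pair of rates contributes a factor $\Theta(n/k)$. These games can be solved in pseudo-polynomial time when the number of rates is bounded, and provably not in general.

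Several questions are left open. We have not identified the base of the exponential in the regime $2^{\Theta(n)}$, and we do not know whether the factor $|L_f|$ is needed for games that are not integral. Our hardness proof relies on exact comparison with the threshold, since the stored deviations shrink in each round. It therefore says nothing about the cost of approximating the value when the weights are written in unary.

\end{document}
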